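\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\modc}{\operatorname{mod}^{\mathrm{cfp}}}
\newcommand{\repc}{\operatorname{rep}^{\mathrm{cfp}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Hereditary uniserial categories via intervals]{An elementary classification of hereditary uniserial categories with Serre duality}
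\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of van Roosmalen, an indecomposable hereditary uniserial category with Serre duality is a category of representations of a locally discrete linearly ordered set, a tube, or a big tube. We give a short and self-contained proof. By gluing uniserial objects, we label the indecomposable objects by intervals and find a multiplicative basis for the maps between them. The classification of uniserial length categories is not needed, and comes out as a special case.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field, and categories and functors are $k$-linear. A Hom-finite abelian category is \emph{uniserial} if any two subobjects of an indecomposable object are comparable. There are two classical hereditary examples: the finite dimensional representations of a linearly oriented quiver $A_n$, and the finite dimensional nilpotent representations of an oriented cycle. The second category is called a \emph{tube}. Among indecomposable length categories with finitely many simple objects there are no other hereditary examples (\cite{AR}, see also \cite{CK,Gabriel}).

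Van Roosmalen \cite{vR} showed that both finiteness conditions can be traded for Serre duality, if one admits an infinite version of each example. The purpose of this paper is to give a simpler proof of his theorem (Theorem \ref{theorem:Classification} below).

\begin{theorem}\label{theorem:Introduction}
An essentially small, indecomposable, Ext-finite hereditary uniserial category with Serre duality is equivalent to
\begin{enumerate}
\item $\repc \cL$, for a locally discrete linearly ordered set $\cL$ having either both a minimum and a maximum or neither, or to
\item a tube or a big tube.
\end{enumerate}
\end{theorem}

These categories are defined in \S\ref{section:BigTubes}. Indecomposability is also assumed in \cite[\S7.5]{vR}. Without it, the category is the direct sum of its blocks, and the theorem applies to each block.

The proof in \cite{vR} is the only earlier proof of the whole theorem that we know; the directed case also follows from \cite{vRdirected}. It constructs perpendicular subcategories of finite length, shows that they are indecomposable by means of paths in the derived category, and identifies them by the classical theorem. The given category is a filtered 2-colimit of these subcategories. To make the identifications compatible, one then passes to Ind-completions and describes the functors between them by coalgebras and pseudocompact algebras.

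We use none of these tools, and work directly with subquotients of indecomposable objects. The proof has three steps. First, row and column operations show that each category in Theorem \ref{theorem:Introduction} is the additive hull of an explicit category of intervals (\S\ref{section:BigTubes}). Second, we show that a nonzero map between indecomposable objects factors as a monomorphism followed by an epimorphism, through an object which is again indecomposable (Lemma \ref{lemma:Gluing}). Third, we use this factorization to label the indecomposables by intervals, and we find all maps between them by comparing images (\S\ref{section:Lines}).

The following observation takes the place of the 2-colimits and coalgebras. If an endomorphism $x$ of $V$ is factored as $V \hookrightarrow V' \twoheadrightarrow V$, then the composite $V' \twoheadrightarrow V \hookrightarrow V'$ is an endomorphism of $V'$ which extends $x$. Iterating this produces the variable $x$ of the big tube on all objects at once, so there are no local choices to reconcile.

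Several ingredients are borrowed, although we prove all of them here. Fact (F4) and Lemmas \ref{lemma:Socle} and \ref{lemma:Comparison}, with the ideas of their proofs, come from \cite[Propositions 6.7, 6.1 and 6.5]{vR}. Lemma \ref{lemma:Finite} is close to \cite[Propositions 6.3 and 6.8]{vR} and uses a trick of Facchini \cite{Facchini}. The ordering of the simple objects in \S\ref{subsection:Directed} is that of \cite[\S7.5]{vR}. Lemma \ref{lemma:Gluing} uses heredity in the manner of Happel and Ringel \cite{HR}, and the iteration above is a variant of Ringel's ladder construction of Pr\"ufer modules \cite{Ringel}. Lemma \ref{lemma:Diagonal} is an easy case of the Drozd--Warfield theorem on serial rings (see \cite{Warfield}). Unrolling a cyclic order to a linear one is a standard device, see for example \cite{IT,RZ}. For a related recognition theorem, which characterizes representations of posets among length categories, see \cite{Krause}.

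\section{Preliminaries}

\subsection{Notations and conventions}

Let $\cA$ be an essentially small Hom-finite abelian category. It is a Krull--Schmidt category. It is \emph{indecomposable} if it is nonzero and any two indecomposable objects are joined by a zigzag of nonzero maps between indecomposable objects. It is \emph{hereditary} if $\Ext^2(-,-)=0$.

As in \cite{vR}, we take the criterion of Reiten and Van den Bergh \cite[Theorem A]{RVdB} as the definition of \emph{Serre duality} for an Ext-finite hereditary category. It consists of two conditions.
\begin{itemize}
\item An almost split sequence starts at each noninjective indecomposable object, and one ends at each nonprojective indecomposable object.
\item Indecomposable projectives have simple tops, indecomposable injectives have simple socles, and matching tops with socles gives a bijection between their isomorphism classes.
\end{itemize}
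All hypotheses of Theorem \ref{theorem:Introduction} pass to the opposite category.

We will use four immediate facts about a uniserial category. Let $Y$ be indecomposable.
\begin{itemize}
\item[(F1)] Every endomorphism of $Y$ is a scalar plus a nilpotent. Hence it is invertible or nilpotent, and it is invertible if it is monic or epic. Simple objects have endomorphism ring $k$.
\item[(F2)] Nonzero subquotients of $Y$ are indecomposable.
\item[(F3)] An epimorphism $E \to Y$ is already epic on some indecomposable summand of $E$.
\item[(F4)] Nonzero maps $X \to Y$ with pairwise distinct images are linearly independent.
\end{itemize}
Fact (F1) holds because $\End Y$ is a finite dimensional local algebra, and (F2) because the subobjects of a subquotient form a chain. For (F3) and (F4), consider the largest of finitely many images.

\subsection{Categories of intervals}

A linearly ordered set is \emph{locally discrete} if each nonmaximal element $a$ has an immediate successor $a^+$ and each nonminimal element $a$ has an immediate predecessor $a^-$.

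Let $\cL$ be a nonempty linearly ordered set, and let $G$ be one of the groups $0$ and $\bZ$. We order $\Lambda = G \times \cL$ lexicographically and identify $\cL$ with $\{0\} \times \cL$. The group $G$ acts by translations $a \mapsto a+n$, so that $(n,i)=i+n$. An \emph{interval} is a subset $[a,b]$ of $\Lambda$ with $a \leq b$.

\begin{definition}
The objects of the category $\cI(G,\cL)$ are the intervals. The morphisms $[a,b] \to [c,d]$ are the linear combinations of symbols $\xi_n$, one for each $n \in G$ with $a \leq c+n$ and $b \leq d+n$, subject to the relations $\xi_n=0$ for $b<c+n$. They compose by $\xi_m \xi_n=\xi_{m+n}$.
\end{definition}

The symbols with $b<c+n$ span an ideal, so composition is well defined. The space $\Hom([a,b],[c,d])$ has the finite basis
\begin{equation}\label{equation:Basis}
\{\xi_n \mid n \in G,\ a \leq c+n \leq b \leq d+n\}.
\end{equation}
The maps $\xi_n\colon [a+n,b+n] \to [a,b]$ form a natural isomorphism from translation by $n$ to the identity. We write $\add \cI(G,\cL)$ for the category of formal finite direct sums of intervals. It depends only on the ordered set $\Lambda$ with its $G$-action.

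\section{Big tubes and linearly ordered sets}\label{section:BigTubes}

\subsection{Construction}

We recall the categories of \cite[\S4]{vR} in a notation which covers both types. Let $R=k$ if $G=0$, and $R=k[[x]]$ if $G=\bZ$. Let $\fm$ be the maximal ideal of $R$. The category $\fa=\fa(G,\cL)$ has object set $\cL$ and morphism spaces
\[
\fa(i,j)=\begin{cases} R & \text{if } i \leq j,\\ \fm & \text{if } i>j, \end{cases}
\]
with multiplication as composition. Thus, for $m \in G$, the monomial $x^m$ lies in $\fa(i,j)$ exactly when $i \leq j+m$. (If $G=0$, the only monomial is $x^0=1$.)

An $\fa$-\emph{module} is a contravariant functor from $\fa$ to vector spaces. The \emph{standard projectives} are the modules $\fa(-,j)$, and the \emph{standard injectives} are the modules $\fa(i,-)^*$. For $R=k[[x]]$ the star denotes the dual which is continuous for the $x$-adic topology, as is implicit in the description of the objects in \cite[\S4.3]{vR}. A module is \emph{finitely presented} if it is the cokernel of a map between finite sums of standard projectives, and \emph{cofinitely presented} if it is the kernel of a map between finite sums of standard injectives. The modules with both properties form the category $\modc \fa$.

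For $G=0$ this category is denoted by $\repc \cL$. It is called a \emph{big tube} if $G=\bZ$ and $\cL$ is locally discrete with neither a minimum nor a maximum.

\subsection{Description by intervals}

Assume that $\Lambda$ is locally discrete. For an interval $[a,b]$ we define the \emph{interval module} $M[a,b]$. Its value at $j \in \cL$ has a basis of vectors $e_\lambda$ with $\lambda \in [a,b] \cap (j+G)$, and $x^m \in \fa(i,j)$ acts by
\[
e_{j+n} \longmapsto e_{i+n-m}.
\]
The index does not increase, and $e_\lambda$ is read as zero for $\lambda<a$. Only finitely many terms of a power series act nontrivially on a given vector. The same formula defines a module $M[a,\infty)$. For $i \in \cL$ we have $M[i,\infty) \cong \fa(i,-)^*$, with $e_{j+n}$ dual to $x^n \in \fa(i,j)$. By translating the indices, we see that every $M[a,\infty)$ is a standard injective.

For $\lambda \in j+G$ put $P_\lambda=\fa(-,j)$. For each $\mu \leq \lambda$ there is exactly one monomial which moves the index $\lambda$ to $\mu$, and it gives a map $P_\mu \to P_\lambda$. Comparing monomials, we obtain exact sequences
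\begin{equation}\label{equation:Presentations}
P_{a^-} \longrightarrow P_b \xrightarrow{\,1 \mapsto e_b\,} M[a,b] \longrightarrow 0,
\qquad
0 \longrightarrow M[a,b] \longrightarrow M[a,\infty) \longrightarrow M[b^+,\infty).
\end{equation}
Here $P_{a^-}$ is read as zero if $a$ is minimal, and $M[b^+,\infty)$ as zero if $b$ is maximal. So the interval modules belong to $\modc \fa$.

\begin{lemma}\label{lemma:Diagonal}
Every finitely presented $\fa$-module is a finite direct sum of interval modules and standard projectives.
\end{lemma}

\begin{proof}
Write a presentation as a matrix with entries in $\fa$; we may assume it is nonzero. Among the nonzero entries of least $x$-adic valuation, keep those with the largest source. Among these, choose an entry $f \in \fa(i,j)$ with the smallest target. By this choice, an entry $g \in \fa(i',j)$ in the row of $f$ satisfies $g/f \in \fa(i',i)$, and an entry $g \in \fa(i,j')$ in its column satisfies $g/f \in \fa(j,j')$. So elementary operations clear the rest of this row and column.

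By induction the matrix becomes diagonal, and after multiplication by units its nonzero entries are monomials. By \eqref{equation:Presentations}, the cokernel of a monomial $P_\mu \to P_\lambda$ is $M[\mu^+,\lambda]$ if $\mu<\lambda$, and it is zero if $\mu=\lambda$.
\end{proof}

\begin{proposition}\label{proposition:Model}
If $\Lambda$ is locally discrete, then $\modc \fa(G,\cL) \simeq \add \cI(G,\cL)$.
\end{proposition}

\begin{proof}
Letting $\xi_n$ act by $e_\lambda \mapsto e_{\lambda-n}$ makes $M$ a functor $\cI(G,\cL) \to \modc \fa$. By \eqref{equation:Presentations}, a map $M[a,b] \to M[c,d]$ is given by the image of $e_b$. This is a linear combination of the $e_{b-n}$ with $c \leq b-n \leq d$, subject only to being killed by the monomial from $b$ to $a^-$. That monomial sends $e_{b-n}$ to $e_{a^- -n}$, so the permitted terms are those with $a \leq c+n$. (If $a$ is minimal, there is no condition and this inequality is automatic.) We recover the basis \eqref{equation:Basis}, so $M$ is fully faithful.

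By Lemma \ref{lemma:Diagonal}, it remains to consider a standard projective $P_j$ which embeds in a finite sum $\bigoplus_r M[a_r,\infty)$. For $G=\bZ$ there is none, since $x$ acts injectively on $P_j$ and locally nilpotently on the sum. For $G=0$ we have $P_j(i) \neq 0$ for all $i \leq j$. So the least $a_r$ is the minimum of $\cL$, and $P_j \cong M[\min \cL,j]$.
\end{proof}

\begin{corollary}\label{corollary:Tubes}
If $\cL$ is locally discrete and has a minimum and a maximum, then $\add \cI(\bZ,\cL)$ is equivalent to a tube or a big tube.
\end{corollary}

\begin{proof}
The set $\Lambda=\bZ \times \cL$ is locally discrete. If $\cL$ is finite, then $\fa$ is the completed path category of an oriented cycle, so its finite dimensional modules form a tube. They are finitely presented because $R$ is noetherian. By Lemma \ref{lemma:Diagonal} they are exactly the finite sums of interval modules, and Proposition \ref{proposition:Model} applies.

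If $\cL$ is infinite, let $W \subseteq \cL$ consist of the minimum and its iterated successors. This is an initial segment with no maximum, and $\cL \setminus W$ is nonempty with no minimum. Hence the convex subset $\cL'=(\cL \setminus W) \cup (W+1)$ of $\Lambda$ is locally discrete and has neither a minimum nor a maximum. Its translates partition $\Lambda$, so $\Lambda \cong \bZ \times \cL'$ as ordered sets with $\bZ$-action. Now apply Proposition \ref{proposition:Model} to $\cL'$.
\end{proof}

\section{Some properties of indecomposable objects}\label{section:Properties}

From now on, $\cA$ satisfies the hypotheses of Theorem \ref{theorem:Introduction}. In this section we attach a chain of simple subquotients to each indecomposable object, and we show how to compare and how to glue such objects.

\begin{lemma}\label{lemma:Socle}
Every indecomposable object $X$ has a simple socle and a simple top.
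\end{lemma}

\begin{proof}
By duality it is enough to find a simple subobject. If $X$ is injective, Serre duality provides one. Otherwise let $0 \to X \to E \xrightarrow{\pi} Z \to 0$ be almost split. By (F3), $E=E' \oplus E''$ with $E'$ indecomposable and $\pi(E')=Z$. The subobject $K=X \cap E'$ is nonzero, since $\pi$ does not split.

Suppose that $0 \neq K' \subsetneq K$. The map $E'/K' \to Z$ has an indecomposable source and a nonzero kernel, so it does not split and therefore lifts to $E$. Together with the inclusion of $E''$, the lift gives $h \in \End E$ with $\pi h=\pi$ and $h(K')=0$. By (F1), $h$ is nilpotent on $X$. Thus $h^r=s\pi$ for some $r$ and some $s\colon Z \to E$. Then $\pi s \pi=\pi$, so $s$ splits $\pi$, a contradiction. Hence $K$ is simple.
\end{proof}

We write $\rad X$ for the unique maximal subobject of an indecomposable object $X$. Let $\Lambda(X)$ be the chain of nonzero subobjects of $X$, and write $X_a$ for the subobject $a \in \Lambda(X)$. By Lemma \ref{lemma:Socle} and (F2), this chain is locally discrete with a minimum and a maximum, and each proper subobject of $X$ is $\rad X_a$ for exactly one $a$. For $a \leq b$ put
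\[
X[a,b]=X_b/\rad X_a.
\]
The simple objects $X[a,a]$, indexed by $a \in \Lambda(X)$, are the \emph{layers} of $X$. The layers of a subquotient $X[a,b]$ are those of $X$ with index in $[a,b]$. Hence, if there is a nonzero map between two indecomposables, some layer of one is isomorphic to a layer of the other. For $a \leq c$ and $b \leq d$, the identity of $X$ induces a \emph{canonical map} $X[a,b] \to X[c,d]$, which is zero if $b<c$. A composite of canonical maps is canonical.

\begin{lemma}\label{lemma:Comparison}
If two indecomposables $X,Y$ have isomorphic tops, then one is a quotient of the other. If they have isomorphic socles, then one embeds in the other.
\end{lemma}

\begin{proof}
Let $E$ be the pullback of the epimorphisms $X \to S \leftarrow Y$ onto the common top. By (F3), some indecomposable summand $E'$ of $E$ maps onto $S$. Its images in $X$ and $Y$ are not contained in the radicals, so $E' \to X$ and $E' \to Y$ are epic. Their kernels are comparable, which proves the first statement. The second is dual.
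\end{proof}

\begin{lemma}\label{lemma:Finite}
A simple object $S$ occurs only finitely often among the layers of an indecomposable object $X$.
\end{lemma}

\begin{proof}
Fix one occurrence. By duality it suffices to show that only finitely many occurrences lie below it, so we may assume that it is the top of $X$. Let $i\colon Y \to X$ be the inclusion of a proper subobject with top $S$.

Suppose there is an epimorphism $p\colon Y \to X$. Then $p+i$ is epic too, as it agrees with $p$ modulo $\rad X$. One of $p$ and $p+i$ is nonzero on the socle of $Y$, and is therefore an isomorphism. This makes $i$ a monic, noninvertible endomorphism, contrary to (F1).

By Lemma \ref{lemma:Comparison}, $Y$ is thus the image of an endomorphism of $X$. By (F4) there are at most $\dim \End X$ such images.
\end{proof}

The next lemma is the only place where we use that $\Ext^2$ vanishes.

\begin{lemma}\label{lemma:Gluing}
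Let $f\colon X \to Y$ be a nonzero map between indecomposables. Then $f$ extends to an epimorphism $p\colon Z \to Y$, where $Z \supseteq X$ is indecomposable and $\ker p=\ker f$.
\end{lemma}

\begin{proof}
Put $K=\ker f$ and $Q=\im f$. Since $\Ext^2(Y/Q,K)=0$, the restriction map $\Ext^1(Y,K) \to \Ext^1(Q,K)$ is onto. Lifting the class of $0 \to K \to X \to Q \to 0$, we get an exact sequence $0 \to K \to Z \xrightarrow{p} Y \to 0$ with $p^{-1}(Q)=X$ and $p|_X=f$.

By (F3), some indecomposable summand $Z'$ of $Z$ maps onto $Y$. Then $p(X \cap Z')=Q \neq 0$. So the subobject $X \cap Z'$ of $X$ is not contained in $K$, and must contain $K$. From $K \subseteq Z'$ and $p(Z')=Y$ we conclude that $Z'=Z$.
\end{proof}

\section{Description and classification by intervals}\label{section:Lines}

We first give a criterion for a functor $\cI(G,\cL) \to \cA$ to be fully faithful. We then construct such a functor, with $G=\bZ$ if some indecomposable object has two isomorphic layers and with $G=0$ otherwise.

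\subsection{Lines}

\begin{definition}
A \emph{line} in $\cA$ is a functor $U\colon \cI(G,\cL) \to \cA$ with indecomposable values which has the following properties. (We write $\xi_n$ for $U(\xi_n)$.)
\begin{itemize}
\item[(L1)] The maps $\xi_0\colon U[a,e] \to U[a,b]$ with $e \in [a,b]$ are monic, and they represent each nonzero subobject of $U[a,b]$ exactly once.
\item[(L2)] The maps $\xi_0\colon U[a,b] \to U[e,b]$ with $e \in [a,b]$ are epic, and they represent each nonzero quotient of $U[a,b]$ exactly once.
\item[(L3)] If $U[a,a] \cong U[b,b]$, then $b \in a+G$.
\end{itemize}
A line is \emph{exhaustive} if every indecomposable object of $\cA$ is isomorphic to some $U[a,b]$.
\end{definition}

Conditions (L1) and (L2) hold for the subquotients $X[a,b]$ of any indecomposable object $X$, with their canonical maps. They imply that the layers of $U[a,b]$ are the objects $U[e,e]$ with $e \in [a,b]$, in this order.

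\begin{proposition}\label{proposition:FullyFaithful}
Every line is fully faithful. An exhaustive line therefore induces an equivalence $\add \cI(G,\cL) \simeq \cA$.
\end{proposition}

\begin{proof}
A basis element $\xi_n$ from \eqref{equation:Basis} acts as the composite
\[
U[a,b] \twoheadrightarrow U[c+n,b] \cong U[c,b-n] \hookrightarrow U[c,d].
\]
These maps have distinct nonzero images, so they are linearly independent by (F4).

Let $f\colon U[a,b] \to U[c,d]$ be nonzero, with image $U[c,e]$. This image has the same top as $U[a,b]$, so (L3) gives $e=b-n$ for some $n \in G$. Thus $c+n \leq b \leq d+n$. If $c+n<a$, we get epimorphisms
\[
U[a,b] \twoheadrightarrow U[c,e] \cong U[c+n,b] \twoheadrightarrow U[a,b],
\]
of which the last is not monic. This contradicts (F1). Hence $\xi_n$ belongs to \eqref{equation:Basis}, and it has the same image as $f$.

Both $f$ and $\xi_n$ induce isomorphisms from the top of $U[a,b]$ to the top of this image, and these differ by a scalar. So $f-\alpha \xi_n$ has a strictly smaller image for some $\alpha \in k$. We have just seen that only finitely many images occur. By induction, $f$ is a linear combination of the maps \eqref{equation:Basis}.
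\end{proof}

\subsection{The case of a repeated layer}

\begin{proposition}\label{proposition:Periodic}
Suppose that some indecomposable object has two isomorphic layers. Then there is an exhaustive line $\cI(\bZ,\cL) \to \cA$, where $\cL$ is locally discrete with a minimum and a maximum.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:Finite}, we can take the subquotient between two consecutive occurrences of a simple object $S$. This is a nonsimple indecomposable object $V_0$ in which $S$ occurs as the socle, as the top, and nowhere else. Put $B=\rad V_0$ and $\cL=\Lambda(B)$.

The layers of $B$ are pairwise nonisomorphic. Indeed, if $B_a \subseteq B_b$ have isomorphic tops, then one is a quotient of the other by Lemma \ref{lemma:Comparison}. In both of them $S$ occurs as the socle and nowhere else, so the quotient map is an isomorphism. Then $a=b$ by (F1).

\emph{Construction of the line.} Let $x_0$ be the composite $V_0 \twoheadrightarrow S \hookrightarrow V_0$; its kernel is $B$. Suppose that we have an indecomposable $V_r \supseteq V_0$ and an endomorphism $x_r$ of $V_r$ with kernel $B$. Lemma \ref{lemma:Gluing} extends $x_r$ to an epimorphism $V_{r+1} \to V_r$ with kernel $B$, where $V_{r+1} \supseteq V_r$ is indecomposable. Let $x_{r+1}$ be the composite $V_{r+1} \twoheadrightarrow V_r \hookrightarrow V_{r+1}$. We obtain a chain $V_0 \subseteq V_1 \subseteq \cdots$ with nilpotent endomorphisms $x_r$, each extending the previous one, which induce isomorphisms
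\begin{equation}\label{equation:Shift}
V_{r+1}/B \cong V_r.
\end{equation}

Let $\Lambda_+=\bigcup_r \Lambda(V_r)$. It has $\cL$ as an initial segment, and taking preimages under \eqref{equation:Shift} gives an order isomorphism $\sigma\colon \Lambda_+ \to \Lambda_+ \setminus \cL$. The subsets $\cL<\sigma \cL<\sigma^2 \cL<\cdots$ cover $\Lambda_+$, because the $x_r$ are nilpotent. So we may identify $\Lambda_+$ with $\bN \times \cL \subseteq \bZ \times \cL$, in such a way that $\sigma a=a+1$.

For $[a,b] \subseteq \Lambda_+$ put $U[a,b]=V_r[a,b]$, which is independent of $r$ for $r$ large. The maps \eqref{equation:Shift} induce isomorphisms $\theta\colon U[a+1,b+1] \to U[a,b]$ which commute with the canonical maps. Hence we obtain a functor on the intervals in $\Lambda_+$ by sending $\xi_n$, for $n \in \bZ$, to
\[
U[a,b] \xrightarrow{\text{canonical}} U[c+n,d+n] \xrightarrow{\ \theta^n\ } U[c,d].
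\]
Every interval has a translate in $\Lambda_+$, and translation is naturally isomorphic to the identity. So $U$ extends to $\cI(\bZ,\cL)$, and (L1) and (L2) hold because they hold in each $V_r$. Condition (L3) holds because the layers of $B$ are pairwise nonisomorphic.

\emph{The line is exhaustive.} Since $\cA$ is indecomposable, it suffices to show that an indecomposable object $Y$ lies in the essential image of $U$ as soon as one of its layers does. So let $Y' \subseteq Y$ have top $U[b,b]$. The object $U[b-n,b]$ has the same top, and this top occurs $n+1$ times among its layers. For large $n$ it cannot be a quotient of $Y'$, by Lemma \ref{lemma:Finite}. By Lemma \ref{lemma:Comparison}, $Y'$ is then a quotient of $U[b-n,b]$. In particular, the socle of $Y$ is isomorphic to some $U[a,a]$. The dual argument embeds $Y$ in $U[a,a+n]$ for large $n$, and (L1) gives $Y \cong U[a,d]$ for some $d$.
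\end{proof}

\subsection{The case without repeated layers}\label{subsection:Directed}

\begin{proposition}\label{proposition:Directed}
Suppose that no indecomposable object has two isomorphic layers. Then there is an exhaustive line $\cI(0,\cL) \to \cA$, where $\cL$ is locally discrete.
\end{proposition}

\begin{proof}
Let $\cL$ be the set of isomorphism classes of simple objects. Write $a \leq b$ if there is an indecomposable object $X_{ab}$ with socle $a$ and top $b$. No proper subobject of $X_{ab}$ has top $b$. So $X_{ab}$ is unique up to isomorphism, by Lemma \ref{lemma:Comparison}. For the same reason its nonzero endomorphisms are epic, so $\End X_{ab}=k$ by (F1).

\emph{The ordering.} Let $a \leq b \leq c$. Applied to the composite $X_{ab} \twoheadrightarrow X_{bb} \hookrightarrow X_{bc}$, Lemma \ref{lemma:Gluing} gives an indecomposable object with socle $a$, top $c$, and a layer $b$. Hence $a \leq c$. If $a=c$, this object is simple and $b=a$. So $\leq$ is a partial order, and every element of $[a,c]$ is a layer of $X_{ac}$. Conversely, if a layer $b$ of an indecomposable object lies below a layer $b'$, then the subquotient between them shows that $b \leq b'$. We may therefore identify $\Lambda(X_{ac})$ with $[a,c]$.

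If $a \leq b$ and $a \leq b'$, then one of $X_{ab}$ and $X_{ab'}$ embeds in the other, so $b$ and $b'$ are comparable. Dually, two elements with a common upper bound are comparable. Comparability is thus an equivalence relation. All layers of an indecomposable object lie in one class, and a nonzero map between indecomposables forces their classes to agree. Since $\cA$ is indecomposable, $\cL$ is linearly ordered. It is locally discrete because each $\Lambda(X_{ac})$ is.

\emph{Construction of the line.} Fix a simple object $S$, of class $o \in \cL$. For each interval $J=[a,b]$ containing $o$, put $X^J=X_{ab}$ and choose an identification $X^J[o,o] \cong S$. If $J \subseteq J'$, then $X^J \cong X^{J'}[a,b]$. As $\End X^J=k$, exactly one such isomorphism respects the identifications with $S$. By uniqueness, these isomorphisms are compatible for $J \subseteq J' \subseteq J''$.

Given $[c,d]$, the objects $X^J[c,d]$ with $J \supseteq [c,d] \cup \{o\}$ thus form a directed system of isomorphisms. Let $U[c,d]$ be its colimit. The transition maps commute with the canonical maps, and we let $\xi_0$ act by the latter. Functoriality, (L1) and (L2) can each be checked inside a single $X^J$. Finally $U[a,b] \cong X_{ab}$, so $U$ satisfies (L3) and is exhaustive.
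\end{proof}

\subsection{Classification}

\begin{theorem}\label{theorem:Classification}
Let $\cA$ be an essentially small, indecomposable, Ext-finite hereditary uniserial category with Serre duality.
\begin{enumerate}
\item If no indecomposable object has two isomorphic layers, then $\cA \simeq \repc \cL$ for a locally discrete linearly ordered set $\cL$ having either both a minimum and a maximum or neither.
\item Otherwise, $\cA$ is equivalent to a tube or a big tube.
\end{enumerate}
\end{theorem}

\begin{proof}
The second statement follows from Propositions \ref{proposition:Periodic} and \ref{proposition:FullyFaithful} and Corollary \ref{corollary:Tubes}. In the first case, Propositions \ref{proposition:Directed}, \ref{proposition:FullyFaithful} and \ref{proposition:Model} give an exhaustive line $U$ and equivalences $\cA \simeq \add \cI(0,\cL) \simeq \repc \cL$, with $\cL$ locally discrete.

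Suppose that $\cL$ has a minimum $o$. Then $U[o,o]$ is the only indecomposable object with top $U[o,o]$. By (F3), every epimorphism onto it splits, so it is projective. Serre duality now provides an indecomposable injective object $U[a,b]$. For $d>b$, the monomorphism $U[a,b] \to U[a,d]$ would not split, so $b$ is a maximum of $\cL$. Dually, if $\cL$ has a maximum then it has a minimum.
\end{proof}

\begin{remark}
Serre duality was used only in Lemma \ref{lemma:Socle} and in the last paragraph above. If we assume instead that every indecomposable object has a simple top and a simple socle, the same proof gives the same list, without the condition on the extreme elements of $\cL$. This covers all indecomposable Hom-finite hereditary uniserial length categories. If there are only finitely many simple objects, then $\cL$ is finite by (L3), and we recover the classical theorem quoted in the introduction.
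\end{remark}

\end{document}
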